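\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Twisting hyperelliptic curves with differentials as coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lombardo and Lorenzo Garc\'ia showed how to pass from a Galois cocycle to equations for the corresponding twist of a hyperelliptic curve, over any perfect field of characteristic not $2$. We give a shorter proof of their result, with a single algorithm for even and odd genus. The homogeneous coordinates of the curve are taken to be differentials, so that the cocycle acts on them directly. Three examples illustrate the method.
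\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to simplify the computation of twists of hyperelliptic curves. Let $C$ be a hyperelliptic curve of genus $g\geq 2$ over a perfect field $k$ of characteristic not $2$, and let $\xi:\Gal(\overline{k}/k)\to\Aut(C)$ be a continuous cocycle. The main result of Lombardo and Lorenzo Garc\'ia \cite{LLG} is an explicit construction of a curve $C'/k$ and an isomorphism $\phi:C'\to C$ over $\overline k$ with $\phi\circ{}^\sigma\phi^{-1}=\xi_\sigma$ for all $\sigma$. The twist is obtained in the form $y^2=f(x)$ if $g$ is even and as a double cover of a plane conic if $g$ is odd, and the matrices involved have size at most $3$ whatever the genus. We prove this result in the same generality (Theorem \ref{thm:main} and Algorithm \ref{algo}).

We first recall the earlier work. For non-hyperelliptic curves, Lorenzo Garc\'ia \cite{Lor}, extending a method of Fern\'andez, Gonz\'alez and Lario, finds the regular differentials fixed by the twisted Galois action and rewrites the canonical model in terms of them. Explicit descent of hyperelliptic curves through Hilbert's Theorem 90 is studied in \cite{LRS}, and \cite{BLSR} describes implementations of twists over finite fields. For general fields and arbitrary genus, the construction of \cite{LLG} is the only one we know that gives the models above. It begins by describing the automorphisms of each kind of model. In even genus it then lifts $\xi$ to $\GL_2$. In odd genus it projects $\xi$ to the automorphism group of the conic, lifts the projection to $\GL_3$, and twists the conic. A further cocycle and a trace argument make the branch form rational. The resulting curve is correct only up to a quadratic twist, which is determined in a last step.

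The source of these complications is that an automorphism acts on homogeneous coordinates only up to scaling. We remove the ambiguity at the outset, by taking \emph{all} the coordinates, including the one that defines the double cover, to be rational sections of powers of $\Omega^1_C$. Automorphisms act on such sections by pull-back, and a divisor computation shows that this action is linear in the coordinates. The method of \cite{Lor} then applies: we choose invariant coordinates and rewrite the equations. The proof needs no prior description of the automorphisms, no lifting of cocycles, no intermediate curve and no quadratic correction. The algorithm extracts no roots and stays in the field over which $\xi$ is given.

The spaces spanned by our coordinates are known. They are fibres of push-forwards of the sheaves $(\Omega^1)^{\otimes a}(bW)$, with $W$ the Weierstrass divisor. These bundles appear in the work of Gorchinskiy and Viviani \cite{GV}, Edidin and Fulghesu \cite{EF} and Di Lorenzo \cite{DL} on the stack of hyperelliptic curves, which builds on that of Arsie and Vistoli \cite{AV}. In particular, \cite{DL} presents the odd genus stack as a quotient by $\GL_3\times\mathbb{G}_m$. The anticanonical sections of the conic are also used in \cite{LLG}. Our contribution is to combine these spaces with the method of \cite{Lor}. We prove what we need about them, using only basic facts on curves such as the Riemann--Roch and Riemann--Hurwitz formulas.

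Section \ref{sec:curves} constructs the coordinates and shows that automorphisms act linearly on them. Section \ref{sec:twists} contains the main theorem and the algorithm. Examples are worked out in Section \ref{sec:examples}.

\subsection*{Notation}
The field $k$ is perfect and $\operatorname{char}(k)\neq2$. Curves are smooth, projective and geometrically connected; an affine equation stands for the associated projective curve. We write $\Aut_L(C)$ for the automorphisms of $C$ defined over an extension $L$ of $k$, and $\Aut(C)$ when $L=\overline k$. The Riemann--Roch space of a divisor $D$ is $\mathcal{L}(D)$. A \emph{form} is a homogeneous polynomial in $\bx=(x_1,\dots,x_n)$. Tuples are regarded as column vectors.

For $r\in\mathbb{Z}$, a \emph{differential of degree $r$} on $C$ over $L$ is a rational section of $(\Omega^1_{C_L})^{\otimes r}$. It can be written $h\,(dx)^r$, where $h\in L(C)$ and $x\in k(C)$ is any function with $dx\neq0$. The differentials are the homogeneous elements of the graded ring $R_L=L(C)[dx,(dx)^{-1}]$. Each $\alpha\in\Aut_L(C)$ induces an $L$-algebra automorphism of $R_L$, computed by the chain rule:
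\[
\alpha^*\big(h\,(dx)^r\big)=(h\circ\alpha)\,\big(d(x\circ\alpha)\big)^r .
\]

\subsection{Twists and cohomology}
A twist of $C$ is a curve $C'/k$ admitting an isomorphism $\phi:C'\to C$ over $\overline{k}$. The map $\sigma\mapsto\xi_\sigma=\phi\circ{}^\sigma\phi^{-1}$ satisfies the cocycle relation $\xi_{\sigma\tau}=\xi_\sigma\circ{}^\sigma\xi_\tau$, and $\phi$ is said to \emph{realize} $\xi$. The class of $\xi$ in $\operatorname{H}^1(\Gal(\overline k/k),\Aut(C))$ determines $C'$ up to $k$-isomorphism \cite[Theorem X.2.2]{Sil}.

A continuous cocycle is trivial on $\Gal(\overline k/L)$ for some finite Galois extension $L/k$, and is then inflated from a cocycle
\[
\xi:G=\Gal(L/k)\longrightarrow\Aut_L(C).
\]
We fix such $L$ and $\xi$ from now on. The \emph{twisted action} of $G$ on $R_L$ is
\begin{equation}\label{eq:action}
\sigma*\theta=(\xi_\sigma^{-1})^*\,({}^\sigma\theta).
\end{equation}
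It is an action because $\sigma*(\tau*\theta)=({}^\sigma\xi_\tau^{-1}\circ\xi_\sigma^{-1})^*({}^{\sigma\tau}\theta)=(\sigma\tau)*\theta$. Each $\sigma$ acts by a ring automorphism extending its usual action on $L$. The word \emph{invariant} will always refer to \eqref{eq:action}.

\section{Hyperelliptic curves}\label{sec:curves}

A curve $C/k$ of genus $g\geq2$ is hyperelliptic if its canonical map is a double cover $\pi:C\to P$ of a curve of genus $0$. The curve $P$ need not have a rational point. Let $\iota$ be the involution of the cover. The branch divisor $B$ on $P$ is reduced of degree $2g+2$, and $\pi^*B=2W$, where $W$ is the sum of the fixed points of $\iota$. Put
\[
(n,m)=(2,\,g+1)\quad\text{if $g$ is even},\qquad (n,m)=\big(3,\,\tfrac{g+1}{2}\big)\quad\text{if $g$ is odd}.
\]
A \emph{standard model} is a curve in the weighted projective space with coordinates $x_1,\dots,x_n$ of weight $1$ and $t$ of weight $m$, given by equations
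\begin{equation}\label{eq:model}
Q(\bx)=0,\qquad t^2=F(\bx).
\end{equation}
Here $F$ is a form of degree $2m$, while $Q$ is a nondegenerate quadratic form if $n=3$ and is the zero polynomial if $n=2$. So in even genus \eqref{eq:model} is the homogeneous version of $y^2=f(x)$.

We construct such a model over $k$ whose coordinates are differentials. Choose $v\in k(C)^\times$ with $\iota^*v=-v$. Then $k(C)=k(P)(v)$, and $\pi$ is branched exactly where $v^2\in k(P)$ has odd order. Hence $\dv_P(v^2)=B-2D$ with $\deg D=g+1$. Choose also a nonzero rational $1$-form $\eta$ on $P$, defined over $k$, and write $\dv_P(\eta)=-E$, so that $\deg E=2$. Pulled back to $C$, these have divisors
\[
\dv(v)=W-\pi^*D,\qquad \dv(\eta)=W-\pi^*E,
\]
the second by Riemann--Hurwitz. Define a differential $s$, a divisor $H$ on $P$ and an integer $j$ by
\[
(s,H,j)=
\begin{cases}
\big(\eta^{g/2}/v,\ D-\frac g2E,\ \frac g2-1\big)&\text{if $g$ is even},\\[2pt]
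\big(\eta^{-1},\ E,\ -1\big)&\text{if $g$ is odd}.
\end{cases}
\]
In both cases
\begin{equation}\label{eq:s}
\dv(s)=jW+\pi^*H,\qquad \deg H=n-1,\qquad \iota^*s=\varepsilon s\quad(\varepsilon=\pm1).
\end{equation}
The divisor $D-mH$ has degree $0$ on a curve of genus $0$, so it is the divisor of a function in $k(P)$. Multiplying $v$ by this function gives $w\in k(C)$ with
\begin{equation}\label{eq:w}
\dv(w)=W-m\,\pi^*H,\qquad \iota^*w=-w.
\end{equation}
By Riemann--Roch, $\mathcal L(H)\subset k(P)$ has a basis $h_1,\dots,h_n$. Our coordinates are
\begin{equation}\label{eq:coords}
X=(X_1,\dots,X_n)=(h_1s,\dots,h_ns),\qquad T=w\,s^m.
\end{equation}
We write $(X:T)$ for the map $(X_1/\theta:\dots:X_n/\theta:T/\theta^m)$ from $C$ to weighted projective space. Here $\theta$ is any nonzero differential of the same degree as $s$; the map does not depend on it.

\begin{lemma}\label{lem:model}
The map $(X:T)$ is a $k$-isomorphism of $C$ onto a standard model \eqref{eq:model}. A form $\Phi$ with coefficients in $L$ satisfies $\Phi(X)=0$ if and only if it is a multiple of $Q$.
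\end{lemma}

\begin{proof}
Since $H$ has degree $1$ or $2$, the map $(h_1:\dots:h_n)$ identifies $P$ with $\PP^1$ or with a smooth conic $Q=0$. As $\Phi(X)=s^{\deg\Phi}\,\Phi(h_1,\dots,h_n)$, this gives the second assertion. It also shows that the forms of degree $2m$ over $k$, modulo multiples of $Q$, inject into $\mathcal L(2mH)$. Both spaces have dimension $2g+3$, so this map is bijective.

By \eqref{eq:w} we have $\dv_P(w^2)=B-2mH$. Therefore $w^2=F(h_1,\dots,h_n)$ for a form $F$ of degree $2m$ which cuts out $B$ on $P$. Since $B$ is reduced, the double cover $t^2=F(\bx)$ of $P$ is smooth. Its function field is $k(P)(w)=k(C)$.
\end{proof}

In even genus the lemma recovers Mestre's observation \cite{Mes} that $C$ has an equation $y^2=f(x)$ over $k$. If $C$ is already given by equations of the usual kind, there is nothing to compute: one takes $w=v$ and reads off the coordinates as follows.

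\begin{enumerate}
\item[(a)] \emph{The curve $y^2=f(x)$, with $g$ even.} Take $v=y$ and $\eta=dx$, so that $D=(g+1)\infty$, $E=2\infty$ and $H=\infty$. Then
\[
s=(dx)^{g/2}/y,\qquad X=(xs,\,s),\qquad T=ys^{m},
\]
and $F$ is the homogenization of $f$ in degree $2g+2$.
\item[(b)] \emph{The curve $y^2=f(x)$, with $g$ odd.} The same $v$ and $\eta$ give $H=2\infty$ and
\[
s=1/dx,\qquad X=(x^2s,\,s,\,xs),\qquad T=ys^{m}.
\]
Here $Q=x_3^2-x_1x_2$, and $F$ is any form of degree $g+1$ over $k$ with $F(x^2,1,x)=f(x)$.
\item[(c)] \emph{The model \eqref{eq:model} with $Q=ax_1^2+bx_2^2-x_3^2$, with $g$ odd.} Every conic takes this shape after diagonalization. Put $x=x_1/x_3$, $y=x_2/x_3$, $v=t/x_3^m$ and $\eta=dx/y=-b\,dy/(ax)$. The form $\eta$ has no zeros or poles on the affine conic, and has simple poles at its two points at infinity. So $H=E$ is the divisor cut out by $x_3=0$, and $D=mH$. We recover the given model from
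\[
s=y/dx,\qquad X=(xs,\,ys,\,s),\qquad T=vs^{m}.
\]
\end{enumerate}

\subsection{The action of automorphisms}
The coordinates \eqref{eq:coords} were chosen for the following property.

\begin{lemma}\label{lem:stable}
The spaces $V=LX_1\oplus\dots\oplus LX_n$ and $U=LT$ are stable under $\Aut_L(C)$, and under the twisted action of $G$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Aut_L(C)$. Since $\pi$ is the canonical map, $\alpha$ permutes its fibres. Hence $\alpha$ commutes with $\iota$ and preserves $W$.

By \eqref{eq:s} and \eqref{eq:w} we have $\dv(T)=(mj+1)W$. So $\alpha^*T/T$ is a function with no zeros or poles, that is, an element of $L^\times$.

Let $r$ be the degree of $s$, and write a differential of degree $r$ as $\theta=hs$ with $h\in L(C)$. By \eqref{eq:s}, the condition $\iota^*\theta=\varepsilon\theta$ means that $h\in L(P)$, and then $\dv(\theta)\geq jW$ means that $h\in\mathcal L(H)\otimes_kL$. Thus
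\[
V=\{\theta\text{ of degree }r\ :\ \iota^*\theta=\varepsilon\theta,\ \dv(\theta)\geq jW\}\cup\{0\},
\]
and $\alpha^*$ preserves these conditions.

Finally, $X$ and $T$ are defined over $k$. So $V$ and $U$ are also stable under $\theta\mapsto{}^\sigma\theta$, and hence under \eqref{eq:action}.
\end{proof}

\section{Equations of twists}\label{sec:twists}

We identify $C$ with the model \eqref{eq:model} of Lemma \ref{lem:model}. To twist it, we replace $X$ and $T$ by invariant bases of $V$ and $U$.

\subsection{Hilbert's Theorem 90}
Such bases are supplied by the classical lemma below (compare \cite[Lemma II.5.8.1]{Sil}). Let $b_1,\dots,b_N$ be a $k$-basis of $L$, and put $\Tr(\theta)=\sum_{\sigma\in G}\sigma*\theta$. Every such trace is invariant.

\begin{lemma}\label{lem:90}
The elements $\Tr(b_lX_i)$ span $V$ over $L$, and the elements $\Tr(b_lT)$ span $U$.
\end{lemma}

\begin{proof}
These traces lie in $V$ and $U$ by Lemma \ref{lem:stable}. For any $\theta$ we have $\Tr(b_l\theta)=\sum_\sigma\sigma(b_l)\,(\sigma*\theta)$. The matrix $(\sigma(b_l))_{l,\sigma}$ is invertible, by linear independence of characters. Hence $\theta$ is an $L$-linear combination of the $\Tr(b_l\theta)$. Apply this to $\theta=X_i$ and $\theta=T$.
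\end{proof}

\subsection{Rewriting the equations}
Let $X'=(X'_1,\dots,X'_n)$ and $T'$ be invariant $L$-bases of $V$ and $U$, and define $M\in\GL_n(L)$ and $u\in L^\times$ by
\begin{equation}\label{eq:Mu}
X=MX',\qquad T=uT'.
\end{equation}
If $n=2$, put $Q'=0$ and $F'=u^{-2}F(M\bx)$. If $n=3$, order the monomials lexicographically with $x_3>x_2>x_1$, and put
\begin{align*}
Q'&=Q(M\bx)\text{ divided by its leading coefficient},\\
F'&=\text{the remainder of }u^{-2}F(M\bx)\text{ on division by }Q'.
\end{align*}
In this case no monomial of the form $F'$ is divisible by the leading monomial of $Q'$.

\begin{theorem}\label{thm:main}
The forms $Q'$ and $F'$ have coefficients in $k$. The standard model
\[
C':\quad Q'(\bx)=0,\qquad t^2=F'(\bx)
\]
is the twist of $C$ by $\xi$, and $\phi:(\bx:t)\mapsto(M\bx:ut)$ is an isomorphism $C'\to C$ over $L$ that realizes $\xi$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:model} and \eqref{eq:Mu}, we have
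\[
Q'(X')=0,\qquad T'^2=F'(X'),
\]
and the forms vanishing at $X'$ are the multiples of $Q'$. Apply the twisted action of $\sigma\in G$ to the two relations. Since $X'$ and $T'$ are invariant, this only conjugates the coefficients. Hence ${}^\sigma Q'-Q'$ and ${}^\sigma F'-F'$ vanish at $X'$, and so are multiples of $Q'$. If $n=2$, this says that they are zero. If $n=3$, neither contains a monomial divisible by the leading monomial of $Q'$, whereas every nonzero multiple of $Q'$ does; so again they are zero. Thus $Q'$ and $F'$ are defined over $k$.

The equations of $C'$ generate the same ideal as $Q(M\bx)$ and $(ut)^2-F(M\bx)$. So $\phi$ is an isomorphism, and by \eqref{eq:Mu} its inverse is $(X':T')$. By \eqref{eq:action}, invariance means that ${}^\sigma X'=\xi_\sigma^*X'$ and ${}^\sigma T'=\xi_\sigma^*T'$. Therefore ${}^\sigma\phi^{-1}=\phi^{-1}\circ\xi_\sigma$, that is, $\phi\circ{}^\sigma\phi^{-1}=\xi_\sigma$.
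\end{proof}

This establishes the following algorithm.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\vspace{2mm}
\begin{algorithm}\label{algo} (Twists of hyperelliptic curves of any genus $g\geq2$)

\medskip
\noindent\textbf{Input:} A hyperelliptic curve $C/k$, a finite Galois extension $L/k$ and a cocycle $\xi:\Gal(L/k)\to\Aut_L(C)$.

\noindent\textbf{Output:} A standard model $C'/k$ and an isomorphism $\phi:C'\to C$ over $L$ realizing $\xi$.

\medskip
\begin{enumerate}
\item Write down the coordinates $X,T$ of \eqref{eq:coords} and the forms $Q,F$. For the usual equations, use (a), (b) or (c) of Section \ref{sec:curves}.
\item Select $X'_1,\dots,X'_n$, linearly independent over $L$, among the traces $\Tr(b_lX_i)$, and $T'\neq0$ among the traces $\Tr(b_lT)$. Write $X=MX'$ and $T=uT'$.
\item Compute $Q(M\bx)$ and $u^{-2}F(M\bx)$. If $g$ is odd, make the first monic and reduce the second modulo the first. Call the results $Q'$ and $F'$, and return
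\[
C':\ Q'(\bx)=0,\ \ t^2=F'(\bx),\qquad\qquad \phi(\bx:t)=(M\bx:ut).
\]
\end{enumerate}
\end{algorithm}
\vspace{1mm}
\end{minipage}}
\medskip

The linear algebra of Step 2 takes place in dimension at most $3$ over $L$. It requires no generic choice, so it applies equally over finite fields and when $\operatorname{char}(k)$ divides $[L:k]$.

\subsection{Closed formulas}
The proof is now complete. For implementation, and for comparison with \cite{LLG}, we record what the chain rule gives. Write $\xi_\sigma^*X=A_\sigma X$ and $\xi_\sigma^*T=e_\sigma T$. Then $\sigma*X=A_\sigma^{-1}X$ and $\sigma*T=e_\sigma^{-1}T$. So the bases in \eqref{eq:Mu} are invariant exactly when
\[
A_\sigma=M\cdot{}^\sigma M^{-1},\qquad e_\sigma=u/{}^\sigma u\qquad\text{for all }\sigma\in G.
\]
If an automorphism is given as $\alpha:(\bx:t)\mapsto(A\bx:et)$, then $\alpha^*X=\lambda AX$ and $\alpha^*T=\lambda^me\,T$, with $\lambda$ as follows.

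\subsubsection{The even genus case}
In case (a), put $\ell=A_{21}x+A_{22}$. From $\alpha^*dx=\det(A)\,\ell^{-2}dx$ and $\alpha^*y=e\,\ell^{-g-1}y$ we get $\alpha^*s=\lambda\ell s$, where
\[
\lambda=\det(A)^{g/2}/e .
\]
Since $\lambda^me=\det(\lambda A)^{g/2}$, one may take $u=\det(M)^{g/2}$. This gives the even genus formula of \cite{LLG}.

\subsubsection{The odd genus case}
Write $Q=\bx^{\top}S\bx$ with $S$ symmetric, so that $A^\top SA=cS$ for a scalar $c$. In cases (b) and (c), the vector $\bh=(h_1,h_2,h_3)$ satisfies the cross product identity $\bh\times d\bh=\kappa\,\eta\,S\bh$, with $\kappa=-2$ and $\kappa=1/b$ respectively. For some function $\rho$ we have $\alpha^*\bh=\rho A\bh$ and $\alpha^*w=\rho^mew$. Pulling back the identity gives
\[
\kappa\,(\alpha^*\eta)\,\rho\, SA\bh=\rho^2\det(A)\,(A^{\top})^{-1}(\bh\times d\bh)=\kappa\,\eta\,\rho^2\,\frac{\det A}{c}\,SA\bh .
\]
Hence $\alpha^*s=\lambda s/\rho$, where
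\[
\lambda=c/\det(A).
\]
As $\det(A)^2=c^3$, the matrix $\lambda A$ preserves $Q$ and has determinant $1$; it is the lift to $\GL_3$ used in \cite{LLG}. In particular $Q(M\bx)$ has coefficients in $k$ even before it is made monic. The scalar $\lambda^me$ distinguishes $\alpha$ from $\alpha\circ\iota$, which is why no quadratic correction is needed.

\section{Examples}\label{sec:examples}

The first two examples are taken from \cite{LLG}, so that the computations can be compared. In each example $k=\QQ$, the field $L$ is quadratic, $\tau$ generates $G$, and $\xi_\tau=\alpha$. We rescale traces by rational numbers when convenient.

\subsection{Example 1}
Let $C$ be the genus $4$ curve $y^2=x^9-x$, with $L=\QQ(i)$ and $\alpha(x,y)=(1/x,\,iy/x^5)$.

\textbf{Step 1.} By (a), $s=(dx)^2/y$, $X=(xs,s)$, $T=ys^5$ and $F=x_1x_2(x_1^8-x_2^8)$.

\textbf{Step 2.} We have $\tau*x=1/x$ and $\tau*y=-iy/x^5$, so $\tau*s=ixs$. Hence $\tau*X=(iX_2,iX_1)$ and $\tau*T=T$. Take $X'=(X_1+iX_2,\ iX_1+X_2)$ and $T'=8T$. Then
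\[
M=\frac12\begin{pmatrix}1&-i\\-i&1\end{pmatrix},\qquad u=\frac18 .
\]

\textbf{Step 3.} Substituting and setting $\bx=(x,1)$, we find
\[
C':\ y^2=-x^9+6x^7-6x^3+x,\qquad \phi(x,y)=\Big(\frac{x-i}{1-ix},\ \frac{4y}{(1-ix)^5}\Big).
\]

\subsection{Example 2}
Let $C$ be the genus $3$ curve $y^2=x^7+3x^5+x$, with $L=\QQ(i)$ and $\alpha(x,y)=(-x,iy)$.

\textbf{Step 1.} By (b), $s=1/dx$, $X=(x^2s,s,xs)$ and $T=ys^2$, with
\[
Q=x_3^2-x_1x_2,\qquad F=x_3(x_1^3+3x_1^2x_2+x_2^3).
\]

\textbf{Step 2.} We have $\tau*x=-x$, $\tau*y=-iy$ and $\tau*s=-s$. Hence $\tau*X=(-X_1,-X_2,X_3)$ and $\tau*T=-iT$. Take $X'=(-iX_1,-iX_2,X_3)$ and $T'=\frac{1-i}{2}T$. Then $M=\operatorname{diag}(i,i,1)$ and $u=1+i$.

\textbf{Step 3.} The form $u^{-2}F(M\bx)=-F/2$ is already reduced, so
\[
C':\ \begin{cases}x_3^2+x_1x_2=0,\\ -2t^2=x_3(x_1^3+3x_1^2x_2+x_2^3),\end{cases}
\qquad \phi(\bx:t)=\big(ix_1:ix_2:x_3:(1+i)t\big).
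\]
This agrees with \cite{LLG}, where the factor $-2$ is found from a quadratic character of $\Gal(\QQ(\zeta_8)/\QQ)$.

\subsection{Example 3}
In our last example the conic of $C$ has no rational point, and the division in Step 3 is needed. Let
\[
C:\quad x_1^2+x_2^2+x_3^2=0,\qquad t^2=F=x_1^4+x_1^2x_2^2+x_2^4 .
\]
On the conic we have $2F=x_1^4+x_2^4+x_3^4$, so $\alpha(\bx:t)=(x_3:x_2:x_1:t)$ is an involution of $C$. Let $L=\QQ(\delta)$, where $\delta^2=p$ is a rational number that is not a square.

\textbf{Step 1.} By (c), $s=y/dx$, $X=(xs,ys,s)$ and $T=vs^2$.

\textbf{Step 2.} The involution sends $(x,y,v)$ to $(1/x,\,y/x,\,v/x^2)$, so $\tau*s=-xs$. Hence $\tau*X=(-X_3,-X_2,-X_1)$ and $\tau*T=T$. Take $T'=T$, so that $u=1$, and
\[
X'=\Big(\frac{X_1-X_3}{2},\ \frac{X_1+X_3}{2\delta},\ \frac{X_2}{\delta}\Big),
\qquad
M\bx=(x_1+\delta x_2,\ \delta x_3,\ -x_1+\delta x_2).
\]

\textbf{Step 3.} The form $F(M\bx)=(x_1+\delta x_2)^4+p\,x_3^2(x_1+\delta x_2)^2+p^2x_3^4$ is not defined over $\QQ$. Its remainder modulo $Q'=x_3^2+2x_2^2+2x_1^2/p$ is, and we obtain
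\[
C':\ \begin{cases}2x_1^2+2p\,x_2^2+p\,x_3^2=0,\\ t^2=3x_1^4+10p\,x_1^2x_2^2+3p^2x_2^4,\end{cases}
\qquad \phi(\bx:t)=(M\bx:t).
\]

\end{document}
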